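\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title{Diagonal orbits meet every deformation retract}
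\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen, Levin--Shapira--Weiss and Solan showed, in increasing generality,
that orbits of the diagonal group in the space of lattices contain
well-rounded lattices. We prove that all one needs to know about the
well-rounded lattices is that they form a deformation retract. In any
arithmetic quotient of a semisimple group, every deformation retract meets
every orbit of a maximal split torus.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bG$ be a connected semisimple algebraic group over $\Q$, let
$G=\bG(\R)$, and let $\Gamma\subset\bG(\Q)$ be an arithmetic subgroup. Let
$A$ be the identity component of the real points of a maximal $\R$-split
torus, with Lie algebra $\fa$. The basic example is the positive diagonal
group acting on the space $\cL_n=\SL_n(\R)/\SL_n(\Z)$ of unimodular lattices.

A lattice in $\cL_n$ is \emph{well-rounded} if its shortest nonzero vectors
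span $\R^n$. It is \emph{stable} if each of its subgroups has covolume at
least $1$ in its own span. In connection with Minkowski's conjecture,
McMullen \cite{McM} found a well-rounded lattice in the closure of every
bounded orbit. Levin, Shapira and Weiss \cite{LSW} found one on every closed
orbit, and Shapira and Weiss \cite{SW} found a stable lattice in every orbit
closure. Solan \cite{Sol} then proved that every orbit contains lattices of
both kinds.

Each of these proofs relies on the definition of the target set, which
attaches a flag of short subgroups to every lattice outside it. The two
target sets also share a topological feature: both are deformation retracts
of $\cL_n$. Let us call $Y\subset G/\Gamma$ \emph{absorbing} if the inclusion
of every compact subset of $G/\Gamma$ is homotopic to a map into $Y$.
Deformation retracts are absorbing, and so is the image of any self-map
homotopic to the identity. Our main result is:

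\begin{theorem}\label{thm:main}
Every $A$-orbit in $G/\Gamma$ meets every absorbing set.
\end{theorem}

Nothing is assumed about the orbit, and $Y$ need not be closed, invariant
under a compact group, or described by short vectors. To our knowledge the
statement is new even for $\cL_n$. The intersection survives bounded
perturbations of the orbit, and it can be located:

\begin{theorem}\label{thm:uniform}
Let $Y\subset G/\Gamma$ be absorbing.
\begin{enumerate}[(i)]
\item Given compact sets $Q\subset G/\Gamma$ and $D\subset G$, there is $R>0$
such that for every $x\in Q$ and every continuous $b:\fa\to D$, some
$y\in\fa$ with $\|y\|\le R$ satisfies $b(y)\exp(y)x\in Y$.
\item There is $C>0$ such that for every $g\in G$, some $y\in\fa$ with
$\|y\|\le C(1+\log\|\Ad(g^{-1})\|)$ satisfies $\exp(y)g\Gamma\in Y$.
\end{enumerate}
\end{theorem}

Thus every deformation retract is a global cross-section for the
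$A$-action, and an orbit meets it within bounded time of each visit to a
given compact set.

Let $X$ be the symmetric space of $G$. By a \emph{spine} we mean a
$\Gamma$-equivariant deformation retract of $X$. Examples include the
retracts of Ash \cite{Ash}, the retract of MacPherson and McConnell for
$\Sp_4$ \cite{MM}, and Saper's central tiles \cite{Sap}.

\begin{corollary}\label{cor:flats}
Every maximal flat $F\subset X$ meets every spine. So does the image of every
continuous map $F\to X$ at bounded distance from the inclusion.
\end{corollary}

Pettet and Souto \cite{PS} proved that a finite volume locally symmetric
manifold has a compact subset out of which no \emph{periodic} maximal flat
can be homotoped. For arithmetic quotients, Corollary \ref{cor:flats} removes
the periodicity assumption, with bounded homotopies in place of homotopies of
a compact flat. Theorem \ref{thm:main} also strengthens the theorem of
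Tomanov and Weiss \cite{TW} that \emph{some} compact set meets every
$A$-orbit. As a sample application to another group, we have:

\begin{corollary}\label{cor:symplectic}
For every $g\in\Sp_{2m}(\R)$ there are $a_1,\dots,a_m>0$ such that the lattice
$\operatorname{diag}(a_1,\dots,a_m,a_1^{-1},\dots,a_m^{-1})\,g\Z^{2m}$ is
stable.
\end{corollary}

We also determine which subgroups of $A$ can replace $A$ in Theorem
\ref{thm:main}. Maximal $\R$-split tori are conjugate, and translates of
absorbing sets are absorbing. We may therefore assume throughout that $A$
contains $S=\bS(\R)^\circ$, where $\bS$ is a maximal $\Q$-split torus. Let
$r=\dim S$. Fix a minimal parabolic $\Q$-subgroup $\bP\supset\bS$, and let
$\bP_1,\dots,\bP_r$ be the maximal proper parabolic $\Q$-subgroups containing
it. Write $\fn_i$ for the Lie algebra of the unipotent radical of $\bP_i$,
and $\chi_i$ for the determinant of the adjoint action of $\bP_i$ on $\fn_i$.

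\begin{theorem}\label{thm:tori}
For a closed connected subgroup $T\subset A$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every $T$-orbit meets every absorbing set.
\item Some compact set meets every $T$-orbit.
\item For every $w\in N_G(A)$, the functions $\log\chi_1,\dots,\log\chi_r$
are linearly independent on $w^{-1}Tw$.
\end{enumerate}
\end{theorem}

Criteria of type (c) for property (b) appear in the work of Solan and Tamam
\cite{ST} and of Zhang and Zhang \cite{ZZ}; the new assertion is (a). For
example, for $\SL_n$ over a number field, (c) holds when $T$ is the positive
diagonal group at a single archimedean place.

As in \cite{McM,LSW,Sol}, the proof ends with a covering theorem. Since an
absorbing set provides no flags, we do not try to cover the orbit. We pull
the orbit back under the deformation instead. If the orbit misses $Y$, the
result is a manifold which lies entirely in the cusp, where reduction theory
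provides flags, and which maps to the orbit with odd degree. We then show
that no such manifold exists. The idea of measuring a convex set by the
largest affine subspace it contains is due to Solan \cite{Sol}, and our
covering theorem is a local version of his, extended to maps of odd degree.

These results concern only the first step in McMullen's approach to
Minkowski's conjecture. The second step is a bound on covering radii. We
prove no such bound, and we do not settle the conjecture.

\section{Preliminaries}

\subsection{Examples of absorbing sets}\label{sec:examples}
Write $G=K\exp\fp$ for a Cartan decomposition, so that $X=K\backslash G$. For
each $g\in G$ the map $Z\mapsto K\exp(Z)g$ is a diffeomorphism $\fp\to X$,
and $\|Z\|$ is the distance from $Kg$ to $K\exp(Z)g$.

\begin{lemma}\label{lem:spine}
If $\Sigma\subset X$ is a spine, then $\{g\Gamma: Kg\in\Sigma\}$ is absorbing.
\end{lemma}

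\begin{proof}
Let $h_t$ be an equivariant deformation of $X$ onto $\Sigma$, and define
$Z_t(g)\in\fp$ by $K\exp(Z_t(g))g=h_t(Kg)$. Then $Z_t(g)$ is continuous in
$(t,g)$ and depends only on $x=g\Gamma$. The homotopy
$x\mapsto\exp(Z_t(x))x$ carries $G/\Gamma$ into the given set.
\end{proof}

In particular the well-rounded lattices are absorbing in $\cL_n$, by
\cite{Ash}. The next deformation is standard; we include it to check that it
preserves symplectic lattices.

\begin{proposition}\label{prop:stable}
The stable lattices form an absorbing subset of $\cL_n$. The stable
symplectic lattices form an absorbing subset of $\Sp_{2m}(\R)/\Sp_{2m}(\Z)$.
\end{proposition}

\begin{proof}
We use the canonical filtration $0=L_0\subset\dots\subset L_q=L$ of
$L\in\cL_n$; see \cite{Gra}. Plot the points (rank, log covolume) of all
subgroups of $L$. Each vertex of their lower convex hull comes from exactly
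one subgroup, and these subgroups are the $L_j$. The orthogonal projection of
$L_j$ to $E_j=\operatorname{span}(L_j)\cap L_{j-1}^\perp$ is $e^{\mu_j}$
times a stable lattice, where $\mu_1<\dots<\mu_q$ are the slopes of the hull.
Let $H(L)$ be the symmetric matrix acting on $E_j$ as $\mu_j$. Its trace is
zero.

Only finitely many subgroups have covolume below a given bound. Hence for $g$
near the identity, the filtration of $gL$ refines $(gL_j)$, and the slopes
between $gL_{j-1}$ and $gL_j$ are close to $\mu_j$. So $H$ is continuous. The
lattice $e^{-H(L)}L$ has a filtration with stable quotients, and is therefore
stable. Thus $L\mapsto e^{-tH(L)}L$, $0\le t\le1$, is the required homotopy.

The filtration of the dual lattice consists of the annihilators of the $L_j$,
so $H(L^*)=-H(L)$. If $L$ is symplectic then $L^*=JL$, where $J$ is the
orthogonal matrix of the standard symplectic form. Hence $JH(L)J^{-1}=-H(L)$,
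which says that $H(L)$ lies in the Lie algebra of $\Sp_{2m}(\R)$.
\end{proof}

\subsection{The structure of the cusp}\label{sec:cusp}
Let $\alpha_1,\dots,\alpha_r$ be the simple $\Q$-roots determined by $\bP$,
numbered so that $\fn_i$ is the sum of the root spaces of the positive roots
involving $\alpha_i$. Put
$$
S^-=\{s\in S:\alpha_i(s)\le1\text{ for all }i\}.
$$
On $S$ the character $\chi_i$ is a product of positive roots, so
$\chi_i\le1$ on $S^-$. It is also a positive multiple of the $i$th
fundamental weight. Thus $(\log\chi_1,\dots,\log\chi_r)$ is an isomorphism
$S\to\R^r$, and $T=A$ satisfies condition (c) of Theorem \ref{thm:tori}.

From reduction theory we use only the following statement
\cite[12.2 and 13.1]{Bor}: there are a compact set $\Omega\subset G$ and a
finite set $\Xi\subset\bG(\Q)$ such that
\begin{equation}\label{eq:siegel}
G=\Omega\,S^-\,\Xi\,\Gamma .
\end{equation}

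Let $\fg$ be the Lie algebra of $\bG$ and let $d_i=\dim\fn_i$. Choose a
nonzero rational vector $e_i\in\bigwedge^{d_i}\fn_i$, and let
$V_i\subset\bigwedge^{d_i}\fg$ be the subrepresentation it generates. The
group $\bP_i$ acts on $e_i$ by $\chi_i$. Hence $V_i$ is obtained from $e_i$
by repeatedly applying the nilpotent algebra opposite to $\fn_i$. This gives
a rational decomposition
$$
V_i=\R e_i\oplus V_i',
$$
where each weight of $S$ on $V_i'$ is $\chi_i$ divided by a nonempty product
of roots occurring in $\fn_i$. Give $V_i$ a Euclidean norm for which the
weight spaces of $A$ are orthogonal. Then
\begin{equation}\label{eq:gap}
\|su\|\ge\frac{\chi_i(s)}{\alpha_i(s)}\,\|u\|
\qquad(s\in S^-,\ u\in V_i').
\end{equation}
Fix a $\Gamma$-invariant lattice $\Lambda_i\subset V_i(\Q)$. Let $\cV$ be the
disjoint union over $i$ of the sets of primitive vectors of $\Lambda_i$,
taken up to sign. We call $i$ the \emph{type} of such a vector.

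\begin{lemma}\label{lem:gap}
There is $c>1$ with the following property. Write $g=\omega s\xi\gamma$ as in
\eqref{eq:siegel}, and let $v_i\in\Lambda_i$ be primitive on the line
$(\xi\gamma)^{-1}\Q e_i$. Then
$$
\|gv_i\|\le c\,\chi_i(s),\qquad\text{and}\qquad
\|gu\|\ge\frac{\chi_i(s)}{c\,\alpha_i(s)}\quad\text{for all }
u\in\Lambda_i\sm\Z v_i .
$$
\end{lemma}

\begin{proof}
The lattice $\xi\gamma\Lambda_i=\xi\Lambda_i$ is one of finitely many
rational lattices. So $\xi\gamma v_i$ is a bounded multiple of $e_i$. The
$V_i'$-component of $\xi\gamma u$ is a nonzero vector in one of finitely many
lattices of $V_i'$, so its length is bounded below. Now use \eqref{eq:gap}
and the compactness of $\Omega$.
\end{proof}

For $v\in\cV$ of type $i$, define the open set
$$
O_v=\Big\{g\in G:\ \min_{u\in\Lambda_i\sm\Z v}\|gu\|>c^2\|gv\|\Big\}.
$$
The union of the $O_v$ is right $\Gamma$-invariant. Let
$\cK\subset G/\Gamma$ be the image of its complement.

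\begin{proposition}\label{prop:cusp}
\begin{enumerate}[(i)]
\item The set $\cK$ is compact.
\item If $g\in O_v$ then $\|gv\|\le c$.
\item Suppose $u_1,\dots,u_j\in\cV$ are distinct and
$O_{u_1}\cap\dots\cap O_{u_j}\ne\varnothing$. Then their types
$i_1,\dots,i_j$ are distinct, and there is $h\in G$ such that
$u_l\in\R\,he_{i_l}$ for all $l$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=\omega s\xi\gamma$ and let $v_i$ be as in Lemma \ref{lem:gap}. If
$\alpha_i(s)<c^{-4}$, the lemma gives $g\in O_{v_i}$. So the closed set $\cK$
lies in the image of the compact set
$\Omega\{s: c^{-4}\le\alpha_i(s)\le1\text{ for all }i\}\Xi$, which proves (i).

Suppose $g\in O_v$ with $v$ of type $i$. If $v\ne\pm v_i$, then
$$
\|gv_i\|>c^2\|gv\|\ge c\,\chi_i(s)/\alpha_i(s)\ge c\,\chi_i(s),
$$
contrary to the lemma. Hence $v=\pm v_i$. This proves (iii), with
$h=(\xi\gamma)^{-1}$. It also proves (ii), because $\chi_i(s)\le1$.
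\end{proof}

\subsection{Some preparations}
For a nonempty closed convex set $C$ in a Euclidean space, let $\lin C$ be
the largest dimension of an affine subspace contained in $C$. A family of
sets is \emph{locally finite} if every bounded set meets only finitely many
of its members.

\begin{lemma}\label{lem:convex}
Suppose $T\subset A$ satisfies condition {\rm(c)} of Theorem \ref{thm:tori},
and let $\ft$ be its Lie algebra. Fix $g_0\in G$ and $\rho>0$, and put
$$
C_v=\{y\in\ft:\|\exp(y)g_0v\|\le\rho\}\qquad(v\in\cV).
$$
Then $\{C_v\}$ is a locally finite family of closed convex sets. If
$u_1,\dots,u_j$ are distinct and $O_{u_1}\cap\dots\cap O_{u_j}\ne\varnothing$,
then every affine subspace of $C_{u_1}\cap\dots\cap C_{u_j}$ has dimension at
most $\dim T-j$.
\end{lemma}

\begin{proof}
Local finiteness holds because the $\Lambda_i$ are discrete. Decomposing
$g_0v=\sum_\lambda v_\lambda$ into weight vectors for $\fa$, we get
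$$
\|\exp(y)g_0v\|^2=\sum_\lambda e^{2\lambda(y)}\|v_\lambda\|^2 .
$$
So $C_v$ is closed and convex. Moreover, if $C_v$ contains a line with
direction $y$, then $\lambda(y)=0$ whenever $v_\lambda\ne0$.

Let $P_0$ be the group of real points of a minimal parabolic $\R$-subgroup,
with $A\subset P_0\subset\bP(\R)$, and let $N_0$ be its unipotent radical.
Take $h$ as in Proposition \ref{prop:cusp}(iii). By the Bruhat decomposition
\cite{BT} we can write $g_0h=nwp$ with $n\in N_0$, $w\in N_G(A)$ and
$p\in P_0$. Then $g_0u_l$ is a nonzero multiple of $nwe_{i_l}$. The vector
$we_{i_l}$ has weight
$$
\lambda_l(y)=\log\chi_{i_l}(w^{-1}\exp(y)w),
$$
and applying $n$ only adds vectors of strictly higher weights. Hence $g_0u_l$
has a nonzero component of weight $\lambda_l$. An affine subspace of
$\bigcap_l C_{u_l}$ is therefore parallel to the common kernel of
$\lambda_1,\dots,\lambda_j$ on $\ft$. These $j$ functionals are independent
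by (c).
\end{proof}

\begin{lemma}\label{lem:lift}
If $Y$ is absorbing, there is a continuous family of maps
$\beta_t:G/\Gamma\to G$, $0\le t\le1$, with values in one compact set, such
that $\beta_0\equiv e$ and $\beta_1(x)x\in Y$ for all $x\in\cK$.
\end{lemma}

\begin{proof}
Let $\cK'$ be a compact neighborhood of $\cK$, and let
$f_t:\cK'\to G/\Gamma$ be a homotopy from the inclusion to a map into $Y$.
For $x=g\Gamma\in\cK'$, lift the path $f_t(x)$ to a path $\tilde f_t(g)$ in
$G$ starting at $g$. By uniqueness of lifts,
$\beta'_t(x)=\tilde f_t(g)g^{-1}$ depends only on $t$ and $x$, and it is
continuous. Choose a continuous $\eta:G/\Gamma\to[0,1]$ which equals $1$ on
$\cK$ and is supported in the interior of $\cK'$. Put
$\beta_t(x)=\beta'_{t\eta(x)}(x)$ on $\cK'$, and $\beta_t(x)=e$ elsewhere.
\end{proof}

\section{Reduction to a topological statement}

Manifolds are smooth, second countable and without boundary, and may be
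disconnected. Consider a smooth proper map to a connected manifold of the
same dimension. The parity of the number of preimages of a regular value does
not depend on that value, and is invariant under proper homotopies. When this
number is odd we say that the map has \emph{odd degree}.

\begin{theorem}\label{thm:covering}
Let $\{C_v\}_{v\in\cV}$ be a locally finite family of closed convex subsets
of $\R^k$. Then there is an open ball $U\subset\R^k$, centered at the origin,
with the following property. Let $W$ be a $k$-manifold, let $p:W\to U$ be a
smooth proper map of odd degree, and let $\{W_v\}_{v\in\cV}$ be an open cover
of $W$ with $p(W_v)\subset C_v$. Then for some $1\le j\le k+1$ there are
distinct $u_1,\dots,u_j\in\cV$ such that
$$
W_{u_1}\cap\dots\cap W_{u_j}\ne\varnothing
\qquad\text{and}\qquad
\lin(C_{u_1}\cap\dots\cap C_{u_j})\ge k+1-j .
$$
\end{theorem}

When $p$ is the identity this is a local form of Solan's covering theorem
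\cite{Sol}. If in addition the $C_v$ are bounded, it says that some point is
covered $k+1$ times, as in Lebesgue's theorem. We postpone the proof to
\S\ref{sec:covering}, and first derive the following proposition from it.

\begin{proposition}\label{prop:key}
Suppose $T\subset A$ satisfies condition {\rm(c)} of Theorem \ref{thm:tori}.
Let $Y$ be absorbing, and let $Q\subset G/\Gamma$ and $D\subset G$ be
compact. Then there is $R>0$ such that for every $x\in Q$ and every
continuous $b:\ft\to D$, some $y\in\ft$ with $\|y\|\le R$ satisfies
$b(y)\exp(y)x\in Y$.
\end{proposition}

\begin{proof}
Since $Q$ is compact, it suffices to find an $R$ that works for all $x$ near
a given point $g_0\Gamma$. Let $k=\dim T$, and let $\beta=\beta_1$ be as in
Lemma \ref{lem:lift}.

We first fix the constants. Choose a compact set $E=E^{-1}\subset G$ whose
interior contains $e$, $D$ and the values of $\beta$. Let $\rho$ be $c$ times
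the largest operator norm of an element of $E^3$ on any $V_i$. Define the
sets $C_v$ as in Lemma \ref{lem:convex}, using $g_0$ and $\rho$, and let
$U\subset\ft$ be the ball that Theorem \ref{thm:covering} provides for them.
Let $R$ be the radius of $U$. For all $g$ close enough to $g_0$ we have
\begin{equation}\label{eq:close}
\exp(y)\,g_0g^{-1}\exp(-y)\in E\qquad(y\in\overline U).
\end{equation}

Fix such a $g$, put $x=g\Gamma$, and suppose that the conclusion fails for
some $b$. Then the two compact sets
\begin{equation}\label{eq:disjoint}
\{b(y)\exp(y)x:y\in\overline U\}
\qquad\text{and}\qquad
\{\beta(x')x':x'\in\cK\}
\end{equation}
are disjoint, because the second is contained in $Y$. Replace $b$ and $\beta$
by uniformly close smooth maps. We can do this so that the sets
\eqref{eq:disjoint} remain disjoint, the values of both maps remain in
compact subsets of the interior of $E$, and $\beta$ remains homotopic to the
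constant $e$ through maps into a fixed compact set. Put
$$
f(z)=\beta(z\Gamma)z\quad(z\in G),
\qquad
\phi(y)=b(y)\exp(y)g\quad(y\in U).
$$
The smooth map $f:G\to G$ is properly homotopic to the identity. It therefore
preserves each component of $G$ and has odd degree on it.

Next we pull back the orbit. Consider the map
$$
\Psi:G\times U\to G,\qquad\Psi(z,y)=f(z)\phi(y)^{-1}.
$$
By Sard's theorem, $\Psi$ has regular values arbitrarily close to $e$. After
multiplying $b$ on the left by one of them, we may assume that $e$ itself is
a regular value; the properties arranged above persist. Then
$$
W=\{(z,y)\in G\times U:f(z)=\phi(y)\}
$$
is a $k$-manifold. Let $p:W\to U$ be the projection. It is proper, since $f$
is proper. If $y$ is a regular value of $p$, then at each point of
$p^{-1}(y)$ the image of $d_y\Psi$ is contained in that of $d_z\Psi$. As
$d\Psi$ is onto, so is $d_z\Psi$. Thus $\phi(y)$ is a regular value of $f$,
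and its preimages correspond bijectively to the points of $p^{-1}(y)$. We
conclude that $p$ has odd degree.

If $(z,y)\in W$ then $z\Gamma\notin\cK$, because the sets \eqref{eq:disjoint}
are disjoint. Hence the open sets
$$
W_v=\{(z,y)\in W:z\in O_v\}
$$
cover $W$. For $(z,y)\in W_v$, the equation $f(z)=\phi(y)$ and
\eqref{eq:close} give
$$
\exp(y)g_0=\big(\exp(y)g_0g^{-1}\exp(-y)\big)\,b(y)^{-1}\beta(z\Gamma)\,z
\ \in\ E^3z .
$$
By Proposition \ref{prop:cusp}(ii) we get $\|\exp(y)g_0v\|\le\rho$. In other
words $p(W_v)\subset C_v$.

Theorem \ref{thm:covering} now yields distinct $u_1,\dots,u_j$ such that the
sets $O_{u_l}$ have a common point and $\lin\bigcap_lC_{u_l}\ge k+1-j$. This
contradicts Lemma \ref{lem:convex}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:uniform}(i)]
We saw in \S\ref{sec:cusp} that $T=A$ satisfies (c). So Proposition
\ref{prop:key} gives Theorem \ref{thm:uniform}(i), and the case $b\equiv e$
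is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:flats} and \ref{cor:symplectic}]
Choose the Cartan decomposition so that $\fa\subset\fp$. The maximal flats of
$X$ are then the sets $KAg$. By \S\ref{sec:examples}, a continuous map at
bounded distance from the inclusion of $KAg$ has the form
$K\exp(y)g\mapsto Kb(y)\exp(y)g$, with $b:\fa\to\exp\fp$ continuous and
bounded. So Corollary \ref{cor:flats} follows from Theorem
\ref{thm:uniform}(i) and Lemma \ref{lem:spine}. Corollary
\ref{cor:symplectic} follows from Theorem \ref{thm:main} and Proposition
\ref{prop:stable}.
\end{proof}

\section{Proof of Theorem \ref{thm:covering}}\label{sec:covering}

We write $H_c^*$ for sheaf cohomology with compact supports and coefficients
in $\Z/2$, on locally compact Hausdorff spaces. We use the following standard
properties; see \cite[Ch.~III]{Ive}.
\begin{itemize}
\item $H_c^*$ is contravariant for proper maps and covariant for open
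inclusions, and the two operations commute. It takes disjoint unions to
direct sums, and increasing unions of open sets to direct limits.
\item If $Z'\subset Z$ is closed, the sequence
$H_c^q(Z\sm Z')\to H_c^q(Z)\to H_c^q(Z')$ is exact.
\item $H_c^q(Z\times\R)=H_c^{q-1}(Z)$ and $H_c^*(Z\times[0,\infty))=0$. A
compact contractible space has the cohomology of a point.
\item For a $k$-manifold $W$ there is an integration map
$H_c^k(W)\to\Z/2$, which takes the value $1$ on the generator coming from any
open disc in $W$.
\end{itemize}

\begin{lemma}\label{lem:cohomology}
If $C\subset\R^k$ is nonempty, closed and convex, then $H_c^q(C)=0$ for
$q>\lin C$.
\end{lemma}

\begin{proof}
We have $C\cong\R^\ell\times C'$, where $\ell=\lin C$ and $C'$ is a closed
convex set containing no line. It suffices to show that $H_c^q(C')=0$ for
$q>0$. This is clear if $C'$ is compact. Otherwise there is $u\ne0$ with
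$C'+[0,\infty)u\subset C'$. We claim that the map
$$
C'\times[0,\infty)\to C',\qquad(y,t)\mapsto y+tu
$$
is proper. If not, there are $y_m\in C'$ and $t_m\to\infty$ with $y_m+t_mu$
bounded. Then $y_m/t_m\to-u$, so $C'$ also contains a ray in the direction
$-u$, and hence a line. This proves the claim. The identity of $C'$ thus
factors, by proper maps, through $C'\times[0,\infty)$. Therefore
$H_c^*(C')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covering}]
For a nonempty finite $\tau\subset\cV$ put $C_\tau=\bigcap_{v\in\tau}C_v$.
Call $\tau$ \emph{small} if every nonempty $\sigma\subset\tau$ satisfies
$$
C_\sigma\ne\varnothing\qquad\text{and}\qquad\lin C_\sigma\le k-|\sigma| .
$$
A small set has at most $k$ elements. Let $\Delta_\tau\subset\ell^1(\cV)$ be
the simplex of probability vectors supported in $\tau$, and define
$$
B=\bigcup_{\tau\text{ small}}C_\tau\times\Delta_\tau
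\ \subset\ \R^k\times\ell^1(\cV).
$$
Let $\pi:B\to\R^k$ be the projection. By local finiteness, the preimage of a
compact set is a finite union of compact sets. So $B$ is locally compact and
$\pi$ is proper.

We claim that $H_c^k(B)=0$. Let $B_j$ be the closed set of points
$(y,t)\in B$ for which $t$ has at most $j$ nonzero coordinates. Then
$B_0=\varnothing$ and $B_k=B$. The space $B_j\sm B_{j-1}$ is the topological
disjoint union of the sets $C_\tau\times\operatorname{int}\Delta_\tau$, over
the small $\tau$ with $|\tau|=j$. For each of these,
$$
H_c^k(C_\tau\times\operatorname{int}\Delta_\tau)=H_c^{k-j+1}(C_\tau)=0
$$
by Lemma \ref{lem:cohomology}. The exact sequence gives $H_c^k(B_j)=0$ by
induction on $j$, which proves the claim.

For an open ball $U$ centered at the origin, let $\omega_U$ be the generator
of $H_c^k(U)$. As $U$ grows, the classes
$\pi^*\omega_U\in H_c^k(\pi^{-1}U)$ map to one another, and the direct limit
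of these groups is $H_c^k(B)=0$. Hence we can fix $U$ so large that
\begin{equation}\label{eq:vanish}
\pi^*\omega_U=0 .
\end{equation}
This choice depends only on the family $\{C_v\}$.

Now let $W$, $p$ and $\{W_v\}$ be as in the theorem, and suppose that the
conclusion fails. Then every nonempty finite $\tau$ with
$\bigcap_{v\in\tau}W_v\ne\varnothing$ is small. Choose a locally finite
partition of unity $\nu=(\nu_v)$ subordinate to $\{W_v\}$. Since
$p(W_v)\subset C_v$, we obtain a continuous map
$$
\tilde p=(p,\nu):W\to\pi^{-1}U,\qquad\pi\circ\tilde p=p .
$$
It is proper because $p$ is. By \eqref{eq:vanish},
$$
p^*\omega_U=\tilde p^{\,*}\pi^*\omega_U=0 .
$$
On the other hand, a small open disc around a regular value of $p$ is evenly
covered by an odd number of discs. The class $\omega_U$ comes from this disc,
so $p^*\omega_U$ has integral $1$. This contradiction completes the proof.
\end{proof}

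\section{Points deep in the cusp, and smaller tori}

It remains to prove Theorems \ref{thm:uniform}(ii) and \ref{thm:tori}. For
the first we need an explicit way of reaching a compact set, in the spirit of
\cite{TW}.

\begin{lemma}\label{lem:return}
There are a compact set $Q_0\subset G/\Gamma$ and a finite subset of $N_G(A)$
with the following property. Whenever $x=\omega s\xi\Gamma$ with
$\omega\in\Omega$, $s\in S^-$ and $\xi\in\Xi$, we have
$ws^{-1}w^{-1}x\in Q_0$ for some $w$ in the finite set.
\end{lemma}

\begin{proof}
Let $N$ and $\overline N$ be the groups of real points of the unipotent
radicals of $\bP$ and of its opposite, and let $M$ be the centralizer of $S$
in $G$. Multiplication is a homeomorphism from $\overline N\times M\times N$
onto an open subset of $G$. By the Bruhat decomposition, the left translates
of this subset by $N_G(A)$ cover $G$. Since $\Omega$ is compact, we can write
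$\omega=w\bar nmn$, with $w$ in a fixed finite set and with $\bar n$ and $m$
in fixed compact subsets of $\overline N$ and $M$. Then
$$
ws^{-1}w^{-1}x=w\,(s^{-1}\bar ns)\,m\,(s^{-1}ns)\,\xi\Gamma .
$$
The factor $s^{-1}\bar ns$ is bounded because $s\in S^-$. The point
$(s^{-1}ns)\xi\Gamma$ lies in the orbit $N\xi\Gamma$, which is compact because
$N$ is unipotent and defined over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(ii)]
Write $g=\omega s\xi\gamma$. Apply Lemma \ref{lem:return}, and then part (i)
with $Q=Q_0$ and $b\equiv e$. We get $y\in\fa$ with $\exp(y)g\Gamma\in Y$ and
$\|y\|\ll1+\|\log s\|$. By Lemma \ref{lem:gap},
$$
1\ge\chi_i(s)\ge c^{-1}\|gv_i\|\gg\|\Ad(g^{-1})\|^{-d_i}.
$$
The functions $\log\chi_i$ are coordinates on $S$, so
$\|\log s\|\ll1+\log\|\Ad(g^{-1})\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Proposition \ref{prop:key} shows that (c) implies (a). By a theorem of
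Raghunathan \cite{Rag}, $G/\Gamma$ has a compact deformation retract. So (a)
implies (b).

Finally, suppose that (c) fails for some $w$, and put $T'=w^{-1}Tw$. The
homomorphism
$$
\chi=(\log\chi_1,\dots,\log\chi_r):A\to\R^r
$$
is onto, while $\chi(T')$ is a proper subspace. The representation
$\bigwedge^{d_i}\fg$ contains the rational vector $e_i$, on which $A$ acts by
$\chi_i$. It also contains a rational vector on which $A$ acts by
$\chi_i^{-1}$, namely the one defined by the algebra opposite to $\fn_i$.
Choose a $\Gamma$-invariant lattice containing both. For $a\in A$, the image
of this lattice under $a$ has a nonzero vector of length
$\ll e^{-|\log\chi_i(a)|}$.

Now let $Q\subset G/\Gamma$ be compact. The preceding remark shows that
$\chi$ is bounded on $\{a\in A:a\Gamma\in w^{-1}Q\}$. If $s\in S$ is chosen
with $\chi(s)$ far enough from $\chi(T')$, then $T's\Gamma$ misses $w^{-1}Q$.
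So the orbit $Tws\Gamma$ misses $Q$, and (b) fails.
\end{proof}

\end{document}
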